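\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,braket,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\slot}{slot}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\Inv}{Inv}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
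\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}
\title{Unentangled garbage that cannot be uncomputed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circuit that outputs a pure state leaves its ancillas unentangled with the output,
but need not return them to zero.
Aaronson asked whether permitting such garbage changes the complexity of a state.
We show that relative to a classical oracle it changes the complexity exponentially.
There are states on $2n$ qubits that are prepared exactly, with garbage, by circuits of size~$O(n)$,
while every garbage-free circuit of size~$2^{n/25}$ has exponentially small fidelity,
even if the circuit is chosen after the oracle and the global phase is ignored.
Likewise, three copies of a state can be exponentially easier to prepare than one.
More generally, the states that are easy with garbage, modulo garbage-free circuits,
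form an abelian group,
and we prove that this group can contain
any finitely generated abelian group that has no element of order two.
\end{abstract}

\maketitle

A reversible circuit that computes a bit string can always clean its workspace:
it copies the answer and runs backwards~\cite{Bennett}.
This fails when the answer is a quantum state~$\psi$,
and so there are two notions of the complexity of~$\psi$.
In one, the circuit must produce $\psi \otimes \ket{0\cdots 0}$.
In the other, it may produce $\psi \otimes \phi$ for an arbitrary state~$\phi$, the garbage.
The second is the cost of making~$\psi$ in a laboratory, where qubits can be discarded.
The first is the cost of making~$\psi$ in one branch of a superposition.
Aaronson~\cite[\S3.3]{Aaronson} raised the question of how the two are related.
One might expect them to be close,
since the garbage is a fixed pure state that is not correlated with the output in any way.

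We prove that they are exponentially far apart relative to a classical oracle;
see~\ref{thm:main} and~\ref{ex:garbage}.
The statement is about individual states and nonuniform circuits,
and the states are uniform superpositions over sets of bit strings.
An oracle cannot be avoided at present,
because a separation without one would imply
$\mathsf{PSPACE} \not\subseteq \mathsf{BQP}/\mathsf{poly}$.

To our knowledge no superpolynomial separation relative to a classical oracle was known.
In query complexity the two notions are called coherent and noncoherent
state generation~\cite{AMRR,LMRSS}.
Their standard test case is index erasure~\cite{Shi},
whose complexity turned out to be the same for both~\cite{AMRR,LR}.
Note that coherent generation prescribes the global phase,
so it is hard for the state $(-1)^{x_1 + \cdots + x_N}\ket 0$, which has no complexity at all.
A lower bound for our problem has to allow a phase that depends on the oracle in an arbitrary way,
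and yet must fail when the phase is replaced by a garbage state.
When the oracle is tailored to help, there is no gap,
as every state is then prepared without garbage in a constant number of queries~\cite{Rosenthal}.
The closest earlier work is that of Zhandry~\cite{ZhandryPurifying}
on the space needed to make a computation unitary.
He uses a \emph{unitary} oracle that emits a useful Haar random state
only together with a useless one, and counts the copies of the useless state.
Our argument is also a count,
but the answers of a classical oracle can be measured and copied,
so the number of copies of a state is not conserved and something else has to be counted.
The recent result of~\cite{EGR} concerns a different question of Aaronson,
in which garbage is attached to the answers of an erasing oracle.

The construction is short.
We hide two sparse sets $S$ and~$S'$ of strings,
and let the oracle provide a random numbering of the product $S \times S'$, together with its inverse.
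The numbering lets one prepare the uniform superposition over $S \times S'$, which is a product state.
It does not give a usable numbering of either factor.
Every lookup of a fresh number reveals one element of~$S$ and one element of~$S'$,
and so the number of elements of~$S$ that have been touched,
minus that of~$S'$, is nearly conserved.
The superposition over~$S$ alone carries one unit of this charge.
To say which elements are touched
we view the state of a computation as a function of the oracle,
as in the recording method~\cite{ZhandryRecording},
and the operator that measures the charge plays the role of an adversary matrix~\cite{HLS}.

We fix the circuit model in~\S\ref{sec:setup}
and restate the question in~\S\ref{sec:group} as the vanishing of an abelian group.
The oracle is built in~\S\ref{sec:oracle}, with charges valued in an arbitrary abelian group.
In~\S\ref{sec:influence} we bound the sensitivity of a computation to the oracle.
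In~\S\ref{sec:charge} we show that the charge is nearly conserved and deduce the main theorem.
Its consequences are collected in~\S\ref{sec:examples},
and what remains open in~\S\ref{sec:discussion}.

\tableofcontents

\section{Setup}\label{sec:setup}

An {\bf oracle} is a function $\calO : \{0,1\}^* \to \{0,1\}$.
A {\bf circuit} relative to~$\calO$ is a finite sequence of gates,
each of which is either an arbitrary two-qubit unitary
or an oracle gate $\ket{u,b} \mapsto \ket{u, b \oplus \calO(u)}$ on some number of qubits.
Its {\bf size} is the number of two-qubit gates plus the sum of the widths of the oracle gates.
Any number of ancillas may be used, and $\ket 0$ denotes the all-zero state of any register.
There is no uniformity requirement; in particular, a circuit may depend on~$\calO$.

\begin{definition}
Let $\psi$ be a pure state on the output register of a circuit~$U$.
The {\bf clean fidelity} and the {\bf fidelity with garbage} of~$U$ for~$\psi$ are, respectively,
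\begin{equation}
\abs[\big]{(\bra\psi \otimes \bra 0) U \ket 0}^2
\qquad\text{and}\qquad
\norm[\big]{(\bra\psi \otimes \one) U \ket 0}^2 .
\end{equation}
We say that $U$ {\bf prepares $\psi$ cleanly} if its clean fidelity is~$1$.
\end{definition}

Neither quantity depends on the global phase of~$\psi$.
We write $\one[\,\cdot\,]$ for the indicator of an event,
and identify a function with the operator of multiplication by it.

\section{Group of invertible states}\label{sec:group}

By a {\bf family} we mean a sequence $\psi = (\psi^{(n)})$ of pure states
on polynomially many qubits.
A quantity is negligible if it decays faster than every inverse polynomial in~$n$.

\begin{definition}
Two families $\psi$ and~$\phi$ are {\bf equivalent} relative to~$\calO$
if there are circuits of polynomial size that map $\psi^{(n)} \otimes \ket 0$
to $\phi^{(n)} \otimes \ket 0$, up to a phase and a negligible error in norm.
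A family~$\psi$ is {\bf invertible} if $\psi \otimes \phi$ is equivalent to~$\ket 0$
for some family~$\phi$.
\end{definition}

The name is taken from Kitaev's invertible states of lattice systems~\cite{KSY},
for which the equivalence is given by local time evolutions.

\begin{proposition}\label{prop:group}
The equivalence classes of invertible families form an abelian group $\Inv(\calO)$
under tensor product.
A family is invertible if and only if there are circuits of polynomial size
whose fidelity with garbage for it is negligibly close to~$1$.
\end{proposition}

\begin{proof}
Circuits can be inverted, composed, and run side by side, and errors add.
Registers can be exchanged by swap gates.
Hence the classes of all families form a commutative monoid,
and $\Inv(\calO)$ is its group of units.

A circuit that prepares $\psi^{(n)} \otimes \phi^{(n)}$ prepares $\psi^{(n)}$ with garbage.
Conversely, given a circuit~$U$, drop the ancillas that it does not act on,
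and let $\phi^{(n)}$ be the normalization of $(\bra{\psi^{(n)}} \otimes \one) U \ket 0$.
The clean fidelity of~$U$ for $\psi^{(n)} \otimes \phi^{(n)}$
equals its fidelity with garbage for~$\psi^{(n)}$.
\end{proof}

So garbage can be removed from every efficient preparation if and only if $\Inv(\calO) = 0$.

\section{An oracle that numbers products}\label{sec:oracle}

Let $G$ be an abelian group generated by a finite set~$A$ with $A = -A$.
The case to keep in mind is $G = \ZZ$ and $A = \{+1,-1\}$.
A {\bf word} is a finite sequence $w = (a_1,\ldots,a_m)$ in~$A$.
It has length $\abs w = m$ and {\bf degree} $\deg w = a_1 + \cdots + a_m \in G$.
Counting letters sends a word to a vector in~$\ZZ^A$.
The kernel of $\ZZ^A \to G$ is finitely generated,
and each of its elements becomes nonnegative
after we add the vectors of enough words $(a,-a)$.
We may therefore fix $k \ge 2$ such that the kernel is generated by the vectors of
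\begin{equation}
R = \{ \text{words } r ~:~ 1 \le \abs r \le k, ~ \deg r = 0 \}.
\end{equation}

Let $n$ be so large that $2kn \le 2^n$.
Put $M = 2^n$, and let $B$ be the power of~$2$ with $kn \le B < 2kn$.
A {\bf site} is a pair $x = (a,i) \in A \times \{0,1\}^n$.
A {\bf cell} of type $r = (a_1,\ldots,a_m) \in R$ is a tuple $c = (x_1,\ldots,x_m)$
of sites $x_t = (a_t,i_t)$, not necessarily distinct.
We write $x \in c$ if $x$ occurs in~$c$.
For each $r \in R$ we take a set~$Z_r$ of $M^{\abs r}/B$ {\bf buckets},
and let $Z$ be the disjoint union of these sets.

\begin{definition}
The finite probability space~$\Omega_n$ has the following independent {\bf coordinates}:
a uniformly random key $\alpha_x \in \{0,1\}^n$ for each site~$x$,
and a uniformly random bucket $h_c \in Z_r$ for each cell~$c$ of each type~$r$.
The {\bf record} of a cell $c = (x_1,\ldots,x_m)$ is the string
$\rec(c) = (i_1,\alpha_{x_1},\ldots,i_m,\alpha_{x_m})$.
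For a letter $a$ and a word $w = (a_1,\ldots,a_m)$ we define
\begin{equation}\label{eq:states}
\psi_a = \frac{1}{\sqrt M} \sum_{i \in \{0,1\}^n} \ket{i, \alpha_{(a,i)}},
\qquad
\psi_w = \psi_{a_1} \otimes \cdots \otimes \psi_{a_m} .
\end{equation}
\end{definition}

We write $\psi_w^{(n)}$ when $n$ varies.
For $r \in R$, the state $\psi_r$ is the uniform superposition of the records of all cells of type~$r$.

The {\bf load} $\nu_z$ of a bucket $z \in Z_r$ is the number of cells~$c$ with $h_c = z$.
It is binomial with mean~$B$, so
\begin{equation}\label{eq:mgf}
\EE\, 2^{\nu_z} = (1 + B M^{-\abs r})^{M^{\abs r}} \le e^B .
\end{equation}
Call a point of~$\Omega_n$ {\bf balanced} if all loads are at most~$4B$.
Since $\abs Z \le \abs R 2^{kn}$, Markov's inequality gives
\begin{equation}\label{eq:balanced}
\Pr[\text{not balanced}] \le \abs Z e^B 2^{-4B} \le \abs R 2^{-kn}.
\end{equation}

List the cells in each bucket in the lexicographic order of their records.
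If $c$ is the $\ell$-th cell in its bucket and $\ell \le 4B$, we put $\slot(c) = (h_c,\ell)$.
For type~$r$ there are $4M^{\abs r}$ pairs $(z,\ell)$,
which we identify with the strings of $n \abs r + 2$ bits.
Define
\begin{align}
\dec_r(u) &= \begin{cases}
(1,\rec(c)) & \text{if } u = \slot(c) \text{ for a cell $c$ of type } r,\\
0\cdots0 & \text{otherwise,}
\end{cases}\\
\enc_r(u) &= \begin{cases}
\slot(c) & \text{if } u = \rec(c) \text{ for a cell $c$ of type $r$ that has a slot},\\
0\cdots0 & \text{otherwise.}
\end{cases}\nonumber
\end{align}

\begin{definition}\label{def:oracle}
Choose a point of each~$\Omega_n$ independently.
The random oracle~$\calO$ reads its input as a prefix-free header of $O(\log n)$ bits,
naming $n$ and one of the functions $\dec_r, \enc_r$,
followed by strings $u$ and~$y$ of the input and output lengths of that function.
It returns the inner product modulo~$2$ of~$y$ with the value of the function at~$u$.
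On all other inputs it returns~$0$.
\end{definition}

Conjugating an oracle gate by Hadamard gates on~$y$, with the answer qubit in the state~$\ket -$,
we obtain $\ket{u,y} \mapsto \ket{u, y \oplus \dec_r(u)}$ by a circuit of size~$O(n)$,
as in~\cite{BV}.
The same holds for~$\enc_r$.

\begin{lemma}\label{lem:easy}
Let $w$ be a word of degree zero.
At every balanced point of~$\Omega_n$, the state $\psi_w$ is prepared cleanly
by a circuit of size~$O(n)$ that has $O(1)$ oracle gates and does not depend on the point.
If $w \in R$, four oracle gates suffice.
\end{lemma}

\begin{proof}
Suppose first that $w = r \in R$.
Let $V$ be the circuit that forms the uniform superposition over all $u$ of $n\abs r + 2$ bits
and writes $\dec_r(u)$ in a second register.
Every cell has a slot, so exactly a quarter of the strings~$u$ are slots.
Hence $V\ket 0 = \frac12 \ket{\mathrm{good}} + \frac{\sqrt 3}{2} \ket{\mathrm{bad}}$, where
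\begin{equation}
\ket{\mathrm{good}} = M^{-\abs r/2} \sum_{c \text{ of type } r} \ket{\slot(c)} \ket{1,\rec(c)}
\end{equation}
and the first bit of the second register is~$0$ in $\ket{\mathrm{bad}}$.
As $\frac12 = \sin\frac\pi6$,
one round of amplitude amplification~\cite{BHMT} gives $\ket{\mathrm{good}}$ exactly, up to sign.
This uses $V$ or $V^\dag$ three times in all, and two reflections of size~$O(n)$.
Adding $\enc_r(\rec(c))$ to the first register and flipping the flag bit
leaves $\psi_r$ and zeros.

For a general~$w$, the choice of~$k$ gives words $r_1,\ldots,r_p$ and $r'_1,\ldots,r'_q$ in~$R$
such that the concatenation $r_1 \cdots r_p$ is a rearrangement of $w r'_1 \cdots r'_q$.
Prepare each $\psi_{r_i}$, and run the circuit for each $\psi_{r'_j}$ backwards.
\end{proof}

\section{Influence of the oracle}\label{sec:influence}

From here until the proof of~\ref{thm:main} we fix~$n$, write $\Omega = \Omega_n$,
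and hold fixed the points of all the other~$\Omega_{n'}$.
We also fix a word~$w$.
The letter $C$ denotes positive constants that depend only on $G$, $A$, $k$, and~$w$,
and may change from one occurrence to the next.

It is convenient to strengthen the oracle so that it reveals a whole bucket at once.

\begin{definition}
A {\bf probe} is a function on~$\Omega$ of one of the two forms
\begin{align}
&\sum_c \one[h_c = z]\, \one[\rec(c) \in Y]
&&\text{for a bucket $z$ and a set $Y$ of strings},\label{eq:forward}\\
&\one[\rec(c) = u]\, \one[h_c \in Y]
&&\text{for a cell $c$, a string $u$, and a set $Y$ of buckets}.\label{eq:backward}
\end{align}
Let $\calH$ be a finite dimensional Hilbert space with a fixed orthonormal basis.
A {\bf probe matrix} is a diagonal matrix~$H$ on~$\calH$ whose diagonal entries are probes,
and $e^{\ii \pi H}$ is a {\bf query}.
A {\bf $T$-query algorithm} is a product~$W$ of $T$ queries
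and any number of unitaries on~$\calH$ that are constant on~$\Omega$.
\end{definition}

The zero function is a probe, so queries can be controlled. We always take $T \ge 1$.

\begin{lemma}\label{lem:simulate}
A circuit of size at most~$s$ is simulated exactly by an algorithm with at most $4s$ queries,
whose extra registers start and end in~$\ket 0$.
\end{lemma}

\begin{proof}
Let $I(z)$ be the indicator vector of the set of records of the cells in the bucket~$z$.
Hadamard gates on~$y$ turn $\ket{z,y} \mapsto \ket{z, y \oplus I(z)}$
into the diagonal matrix with entries $(-1)^{y \cdot I(z)}$.
Distinct cells in a bucket have distinct records,
so the exponent is a probe~\eqref{eq:forward}.
Let $J(r,u)$ be the indicator vector of~$\{h_c\}$ if $u = \rec(c)$ for a cell~$c$ of type~$r$,
and zero otherwise.
The pair $(r,u)$ determines the only possible~$c$,
so $J(r,u)$ is likewise computed by one query made of probes~\eqref{eq:backward}.

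Now $\dec_r(z,\ell)$ is determined by~$I(z)$,
and $\enc_r(u)$ is determined by $J(r,u)$ and by $I(z)$ for the bucket~$z$ that $J(r,u)$ indicates.
To apply an oracle gate, compute $J$ if needed, then $I$, add the answer to the answer qubit,
and uncompute $I$ and~$J$.
\end{proof}

We use the spaces $L^2(\Omega;\calH)$ of vector-valued functions,
with inner product $\langle u, v \rangle$ antilinear in~$u$, and norm~$\norm v$.
The length of the vector~$v(\omega)$ is written $\abs{v(\omega)}$, so $\norm v^2 = \EE \abs v^2$.
For a coordinate~$j$, let $E_j$ be the average over that coordinate,
and let $\omega^j$ be $\omega$ with that coordinate resampled.
The $E_j$ are commuting orthogonal projectors.
Put $\calN = \sum_j (\one - E_j)$ and
\begin{equation}
\abs{\nabla v}^2(\omega) = \sum_j \EE_{\omega^j} \abs{v(\omega) - v(\omega^j)}^2,
\qquad
\calE(v) = \langle v, \calN v \rangle = \tfrac12 \EE \abs{\nabla v}^2 .
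\end{equation}
Thus $\calE(v)$ is the total influence of~$v$. Finally, put
\begin{equation}
\norm v_*^2 = n \norm v^2 + \calE(v),
\qquad
L = n + \max_{z \in Z} \nu_z .
\end{equation}

A query is sensitive to many coordinates when some bucket is crowded.
The next lemma says that a function of small influence cannot concentrate on such points.

\begin{lemma}\label{lem:load}
For every scalar function~$f$ on~$\Omega$, we have $\norm{\sqrt L f} \le C \norm f_*$.
\end{lemma}

\begin{proof}
We use the standard comparison of a Dirichlet form with a positive function,
here $\Phi = \sum_z 2^{\nu_z}$.
For complex numbers $f,f'$ and positive numbers $\Phi,\Phi'$,
\begin{equation}
\Big( \frac{\abs f^2}{\Phi} - \frac{\abs{f'}^2}{\Phi'} \Big) (\Phi - \Phi')
\le \abs f^2 + \abs{f'}^2 - 2 \abs f \abs{f'} \le \abs{f - f'}^2 .
\end{equation}
Applying this to the values at $\omega$ and~$\omega^j$, averaging, and summing over~$j$, we get
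$\EE[\abs f^2 (\calN \Phi)/\Phi] \le \calE(f)$.

Let $z \in Z_r$ and $\kappa = B M^{-\abs r}$.
For the coordinate $j = h_c$ of a cell of type~$r$,
the function $(\one - E_j) 2^{\nu_z}$ equals $\frac12(1-\kappa) 2^{\nu_z}$ where $h_c = z$,
and $-\kappa 2^{\nu_z}$ elsewhere.
It vanishes for all other coordinates.
Hence $\calN 2^{\nu_z} \ge (\frac12 \nu_z - B) 2^{\nu_z}$.
The numbers $q_z = 2^{\nu_z}/\Phi$ form a probability distribution on~$Z$, so
\begin{equation}
\sum_z q_z \nu_z = \log_2 \Phi + \sum_z q_z \log_2 q_z \ge \max_z \nu_z - \log_2 \abs Z .
\end{equation}
Therefore $\max_z \nu_z \le 2 (\calN \Phi)/\Phi + 2B + \log_2 \abs Z$,
where the last two terms are at most~$Cn$.
Multiply by~$\abs f^2$ and average.
\end{proof}

\begin{definition}
Let $\lambda \ge 1$. A vector-valued function~$v$ is {\bf $\lambda$-tame}
if $\abs v \le 1$ and $\abs{\nabla v} \le \lambda \sqrt L$ at every point of~$\Omega$.
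\end{definition}

Part~(ii) below is the hybrid argument of~\cite{BBBV}.

\begin{lemma}\label{lem:tame}
Let $v$ be $\lambda$-tame and $v'$ be $\lambda'$-tame.
\begin{enumerate}
\item[(i)] The pointwise tensor product and inner product of $v$ and~$v'$
are $(\lambda + \lambda')$-tame. The function $\psi_w$ is $C$-tame.
\item[(ii)] For any probe matrix~$H$ and any real~$\theta$,
the function $e^{\ii \theta H} v$ is $(\lambda + C)$-tame.
\item[(iii)] For any scalar function~$f$, we have
$\norm{\sqrt L f v} \le C \norm f_*$ and $\norm{f v}_* \le C \lambda \norm f_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is the triangle inequality.
Only $M$ coordinates affect~$\psi_a$, and each moves it by at most $\sqrt{2/M}$,
so $\abs{\nabla \psi_a}^2 \le 2$.

(ii) Let $\varphi = e^{\ii\theta H_0}$ for a single probe~$H_0$.
If $H_0$ has the form~\eqref{eq:backward}, it depends on at most $k+1$ coordinates.
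If it has the form~\eqref{eq:forward},
resampling $h_c$ changes it only if the old or the new value is~$z$,
and resampling $\alpha_x$ changes it only if $x$ lies in one of the $\nu_z$ cells in that bucket.
So $\abs{\nabla \varphi}^2 \le 4(\nu_z + B + k \nu_z)$.
In both cases $\abs{\nabla \varphi} \le C \sqrt L$.
For $Q = e^{\ii \theta H}$ and $\omega' = \omega^j$, write
\begin{equation}
Q(\omega) v(\omega) - Q(\omega') v(\omega')
= \big(Q(\omega) - Q(\omega')\big) v(\omega) + Q(\omega') \big(v(\omega) - v(\omega')\big).
\end{equation}
Since $Q$ is diagonal and $\abs{v(\omega)} \le 1$,
we obtain $\abs{\nabla (Qv)} \le \max_\varphi \abs{\nabla \varphi} + \abs{\nabla v}$,
where $\varphi$ runs over the diagonal entries of~$Q$.

(iii) In the same way, $\abs{\nabla (f v)} \le \abs f \abs{\nabla v} + \abs{\nabla f}$.
Both bounds now follow from~\ref{lem:load}.
\end{proof}

\section{Conservation of charge}\label{sec:charge}

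The coordinates {\bf attached} to a site~$x$ are $\alpha_x$ and all $h_c$ with $x \in c$.
Let $P_x$ be the product of the~$E_j$ over these coordinates, and let $D_x = \one - P_x$.
These are commuting orthogonal projectors,
and we think of~$D_x$ as the event that $x$ has been touched.
Each coordinate is attached to at most $k$ sites, so
\begin{equation}\label{eq:sites}
\sum_x \norm{D_x v}^2 \le k\, \calE(v).
\end{equation}
For every string~$\beta$ we have $P_x \one[\alpha_x = \beta] P_x = P_x / M$, and hence
\begin{equation}\label{eq:key}
\norm[\big]{P_x \one[\alpha_x = \beta]} = \norm[\big]{\one[\alpha_x = \beta] P_x} = M^{-1/2}.
\end{equation}
That is, a site whose key is known has almost certainly been touched.

\begin{definition}
Let $\chi : G \to U(1)$ be a character, and put $\chi(x) = \chi(a)$ for a site $x = (a,i)$.
The {\bf charge operator} of~$\chi$ is
\begin{equation}
\Gamma = \prod_x \Gamma_x, \qquad \Gamma_x = P_x + \chi(x) D_x .
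\end{equation}
\end{definition}

This is a unitary on $L^2(\Omega;\calH)$ that commutes with every constant operator on~$\calH$.
It commutes with~$\calN$, and so preserves~$\norm\cdot_*$.
Its adjoint is the charge operator of~$\bar\chi$.
Because the $P_x$ are real, $\overline{\Gamma^\dag \bar f} = \Gamma f$ for every scalar function~$f$.
We will use the identities
\begin{equation}\label{eq:gammax}
\Gamma_x - \chi(x) = (1 - \chi(x)) P_x, \qquad \Gamma_x - \one = (\chi(x) - 1) D_x .
\end{equation}

We first show that the state $\psi_w$ carries the charge $\deg w$.

\begin{lemma}\label{lem:target}
For every scalar function~$f$,
\begin{equation}
\norm[\big]{\Gamma (f \psi_w) - \chi(\deg w) (\Gamma f) \psi_w} \le C M^{-1/2} \norm f_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be vector-valued, let $x = (a,i)$, and consider the isometry
$K_x v = v \otimes \ket{\alpha_x}$.
It commutes with $\Gamma_y$ for every site $y \ne x$.
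By~\eqref{eq:key},
\begin{equation}
\norm{P_x K_x v}^2 = \sum_\beta \norm[\big]{P_x \one[\alpha_x = \beta] v}^2
\le \frac1M \sum_\beta \norm[\big]{\one[\alpha_x = \beta] v}^2 = \frac{\norm v^2}{M}.
\end{equation}
Since $\Gamma_x K_x - \chi(a) K_x \Gamma_x = (\Gamma_x - \chi(a)) K_x - \chi(a) K_x (\Gamma_x - \one)$,
the identities~\eqref{eq:gammax} give
\begin{equation}
\norm{\Gamma K_x v - \chi(a) K_x \Gamma v} \le 2 M^{-1/2} \norm v + 2 \norm{D_x v}.
\end{equation}
The terms of~$\psi_a$ with different~$i$ are orthogonal. Using~\eqref{eq:sites} we find
\begin{equation}
\norm[\big]{\Gamma(v \otimes \psi_a) - \chi(a) (\Gamma v) \otimes \psi_a}^2
\le \frac 8 M \big( \norm v^2 + k\, \calE(v) \big).
\end{equation}
Apply this once for each letter of~$w$, with $v = f \psi_{w'}$
where $w'$ is the part of~$w$ before that letter.
By~\ref{lem:tame}, each such $v$ has $\norm v_* \le C \norm f_*$.
\end{proof}

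Next we show that a query hardly changes the charge.
This is the only place where we use that the type of every cell has degree zero.

\begin{lemma}\label{lem:commutator}
For every probe matrix~$H$ and all $u,v \in L^2(\Omega;\calH)$,
\begin{equation}
\abs{\langle u, [\Gamma,H] v \rangle}
\le C \sqrt{n/M} \Big( \norm u_* \norm{\sqrt L v} + \norm{\sqrt L u} \norm v_* \Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $H$ is diagonal, the Cauchy--Schwarz inequality reduces the claim
to a single probe~$H$ and scalar functions $u,v$.

For a cell~$c$, let $\chi_c = \prod_{x \in c} \chi(x)$, each site being taken once, and define
\begin{equation}
\Delta_c = \Big( \prod_{x \in c} \Gamma_x - \chi_c \Big) \prod_{y \notin c} \Gamma_y .
\end{equation}
This normal operator has three properties.

(a) If a function~$g$ depends only on $h_c$ and the keys of the sites of~$c$,
then $[\Gamma,g] = [\Delta_c,g]$.
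Indeed, none of those coordinates is attached to a site $y \notin c$,
so $g$ commutes with $\prod_{y \notin c} \Gamma_y$.

(b) Telescoping the first factor by~\eqref{eq:gammax},
we have $\Delta_c = \sum_{x \in c} P_x S_x$,
where $S_x$ commutes with~$P_x$ and $\norm{S_x} \le 2$.
In particular, $\Delta_c v$ and $\Delta_c^\dag v$ do not depend on the coordinate~$h_c$.

(c) We always have $\Delta_c^\dag \Delta_c \le 4$.
If no site is repeated in~$c$, then $\Delta_c^\dag \Delta_c \le 4 \sum_{x \in c} D_x$.
For in that case $\chi_c = 1$, because the type of~$c$ has degree zero,
and so $\Delta_c$ vanishes on the common kernel of the projectors~$D_x$ with $x \in c$.

Suppose $H$ has the form~\eqref{eq:backward}.
It is the indicator of an event on which the key of every $x \in c$ is fixed.
By (a), (b), and~\eqref{eq:key} we get $\norm{[\Gamma,H]} \le 4k M^{-1/2}$, which suffices.

Suppose $H$ has the form~\eqref{eq:forward} with $z \in Z_r$.
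Then $H = \sum_c g_c$ over the cells of type~$r$,
where $g_c = \one[h_c = z] \one[\rec(c) \in Y]$ is a projector. By~(a),
\begin{equation}\label{eq:split}
\langle u, [\Gamma,H] v \rangle
= \sum_c \langle g_c \Delta_c^\dag u, g_c v \rangle - \sum_c \langle g_c u, g_c \Delta_c v \rangle .
\end{equation}
We have $\sum_c \norm{g_c v}^2 \le \EE[\nu_z \abs v^2] \le \norm{\sqrt L v}^2$.
By~(b), the function $\Delta_c v$ is independent of the event $h_c = z$,
which has probability $B M^{-\abs r}$.
Among the cells of type~$r$, at most $k M^{\abs r - 1}$ contain a given site,
and at most $k^2 M^{\abs r - 1}$ have a repeated site.
So (c) and~\eqref{eq:sites} give
\begin{equation}
\sum_c \norm{g_c \Delta_c v}^2
\le \frac{B}{M^{\abs r}} \sum_c \norm{\Delta_c v}^2
\le \frac{4 k^2 B}{M} \big( \calE(v) + \norm v^2 \big)
\le \frac{Cn}{M} \norm v_*^2 .
\end{equation}
The same bounds hold for $u$ and~$\Delta_c^\dag$.
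Apply the Cauchy--Schwarz inequality to each sum in~\eqref{eq:split}.
\end{proof}

For a $T$-query algorithm~$W$, define functions on~$\Omega$ by
\begin{equation}
\Psi = \psi_w \otimes \ket 0, \qquad \xi = \bra\Psi W \ket 0 .
\end{equation}
The clean fidelity is~$\abs\xi^2$.
The two lemmas above do not yet say that $\xi$ is small,
since the missing charge might be carried by the phase of~$\xi$.
We exclude this by a symmetry:
multiplication by a scalar function is its own transpose,
so it raises the charge as much as it lowers it.

\begin{proposition}\label{prop:main}
Suppose $2 \deg w \ne 0$.
For every $T$-query algorithm and every scalar function~$f$,
\begin{equation}
\EE\big[ \abs\xi^2 \abs f^2 \big] \le C T^3 \sqrt{n/M}\, \norm f_*^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose a character~$\chi$ such that $\zeta = \chi(\deg w)$ satisfies $\zeta^2 \ne 1$.
For scalar functions $f_1,f_2$ define
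\begin{equation}
b(f_1,f_2) = \EE[\, \xi f_1 \, \Gamma f_2 \,],
\qquad
X = \big\langle \bar f_1 \Psi, \, \Gamma W (f_2 \ket 0) \big\rangle .
\end{equation}
We evaluate $X$ in two ways.

First, move $\Gamma$ to the right.
Since $b(f_1,f_2) = \langle \bar f_1 \Psi, W \Gamma (f_2 \ket 0) \rangle$,
the difference $X - b(f_1,f_2)$ is a matrix element of $[\Gamma,W]$.
This commutator is a sum of $T$ terms, one for each query, and for a query
\begin{equation}
[\Gamma, e^{\ii \pi H}] = \ii \int_0^\pi e^{\ii (\pi - \theta) H} [\Gamma,H] e^{\ii \theta H} \, d\theta .
\end{equation}
Each integrand therefore contributes $\langle \bar f_1 u, [\Gamma,H] f_2 v \rangle$,
where $v$ is obtained from~$\ket 0$, and $u$ from~$\Psi$,
by constant unitaries and at most $T$ exponentials of probe matrices.
By~\ref{lem:tame}, both $u$ and~$v$ are $CT$-tame.
Then \ref{lem:commutator} and~\ref{lem:tame}(iii) give
\begin{equation}
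\abs{X - b(f_1,f_2)} \le C T^2 \sqrt{n/M}\, \norm{f_1}_* \norm{f_2}_* .
\end{equation}

Second, move $\Gamma$ to the left.
By~\ref{lem:target} for the character~$\bar\chi$,
the function $\Gamma^\dag (\bar f_1 \Psi)$ is within $C M^{-1/2} \norm{f_1}_*$
of $\bar\zeta (\Gamma^\dag \bar f_1) \Psi$.
The inner product of the latter with $f_2 W \ket 0$
is $\zeta\, \EE[(\Gamma f_1) f_2 \xi] = \zeta\, b(f_2,f_1)$.
Combining the two evaluations,
\begin{equation}
\abs{b(f_1,f_2) - \zeta\, b(f_2,f_1)} \le C T^2 \sqrt{n/M}\, \norm{f_1}_* \norm{f_2}_* .
\end{equation}

The same inequality holds with $f_1$ and~$f_2$ exchanged.
Together they bound $(1 - \zeta^2)\, b(f_1,f_2)$, and since $\zeta^2 \ne 1$,
\begin{equation}
\abs{b(f_1,f_2)} \le C T^2 \sqrt{n/M}\, \norm{f_1}_* \norm{f_2}_* .
\end{equation}
Take $f_1 = \bar\xi \bar f$ and $f_2 = \Gamma^\dag f$,
so that $b(f_1,f_2) = \EE[\abs\xi^2 \abs f^2]$ and $\norm{f_2}_* = \norm f_*$.
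By~\ref{lem:tame}, the function $\xi$ is $CT$-tame, and $\norm{f_1}_* \le C T \norm f_*$.
\end{proof}

With $f = 1$ this bounds the average fidelity of a single algorithm.
For circuits that depend on the oracle we need a tail bound that survives a union over all circuits.
The freedom in~$f$ provides one, by a version of Herbst's argument~\cite{Ledoux}.

\begin{lemma}\label{lem:tail}
Suppose $2 \deg w \ne 0$. There is a constant~$C_0$ such that
for every $T$-query algorithm, every $p \ge n$,
and every $\epsilon \ge C_0 T^5 p^3 \sqrt{n/M}$,
\begin{equation}
\Pr\big[ \abs\xi^2 \ge \epsilon \big] \le e^{-p \epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
The function $F = \abs\xi^2$ takes values in~$[0,1]$ and is $CT$-tame.
For $0 \le t \le p$, let $f = e^{tF}$,
and let $\EE_t$ be the expectation with density $f^2/\norm f^2$.
This density is at most~$e^{2p}$.
By Jensen's inequality and~\eqref{eq:mgf},
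\begin{equation}
\EE_t \max_z \nu_z \le \log_2 \EE_t \sum_z 2^{\nu_z} \le \log_2 \big( e^{2p} \abs Z e^B \big),
\end{equation}
so $\EE_t L \le C p$.
The pair $(\omega,\omega^j)$ is exchangeable,
and $0 \le f(\omega) - f(\omega^j) \le t f(\omega) (F(\omega) - F(\omega^j))$
whenever $F(\omega) \ge F(\omega^j)$. Hence
\begin{equation}
\calE(f) = \sum_j \EE \big( f(\omega) - f(\omega^j) \big)_+^2
\le t^2\, \EE\big[ f^2 \abs{\nabla F}^2 \big]
\le C T^2 p^3 \norm f^2 .
\end{equation}
So $\norm f_*^2 \le C T^2 p^3 \norm f^2$, and \ref{prop:main} gives
\begin{equation}
\frac{d}{dt} \log \EE\, e^{2tF} = 2\, \EE_t F \le C_0 T^5 p^3 \sqrt{n/M} \le \epsilon
\end{equation}
for a suitable~$C_0$.
Integrating from $0$ to~$p$ we get $\EE\, e^{2pF} \le e^{p\epsilon}$,
and Markov's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group generated by a finite set $A = -A$.
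With probability one, the oracle~$\calO$ of~\ref{def:oracle}
and the $2n$-qubit states $\psi_a^{(n)}$ of~\eqref{eq:states}
have the following properties, for every word~$w$ and all sufficiently large~$n$.
\begin{enumerate}
\item[(i)] If $\deg w = 0$, then $\psi_w^{(n)}$ is prepared cleanly
by a circuit of size~$O(n)$ with $O(1)$ oracle gates.
\item[(ii)] If $2 \deg w \ne 0$, then every circuit of size at most~$2^{n/25}$
has clean fidelity at most~$2^{-n/25}$ for~$\psi_w^{(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:balanced} and the Borel--Cantelli lemma,
the chosen point of~$\Omega_n$ is balanced for all large~$n$.
Then (i) is~\ref{lem:easy}.

There are countably many words, so for (ii) we may fix~$w$.
Let $s = 2^{n/25}$ with $n$ large.
A circuit of size at most~$s$ acts on at most $2s$ qubits,
so we may assume that there are at most $3s$ qubits, including the output register.
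Replace each two-qubit gate by the nearest element of a fixed $s^{-3}$-net of~$U(4)$
in operator norm, of cardinality~$s^{O(1)}$.
For every oracle this changes the clean fidelity by at most~$2 s^{-2}$.
The resulting circuits come from a list of $e^{O(s \log s)} = e^{O(sn)}$ circuits
that does not depend on the oracle.

Fix a circuit on the list, and condition on the points of all $\Omega_{n'}$ with $n' \ne n$.
By~\ref{lem:simulate} it is an algorithm with $T \le 4s$ queries.
Take $p = s^2 n^2$ and $\epsilon = 1/(2s)$.
The hypothesis of~\ref{lem:tail} holds for large~$n$, because
\begin{equation}
\epsilon^{-1} T^5 p^3 \sqrt{n/M} \le C n^7 s^{12}\, 2^{-n/2} = C n^7\, 2^{-n/50}.
\end{equation}
So this circuit has clean fidelity at least~$\epsilon$ with probability at most $e^{-s n^2/2}$.
The probability that some circuit on the list does is at most $e^{O(sn) - s n^2/2}$,
which is summable in~$n$.
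With probability one, then, for all large~$n$ every circuit of size at most~$s$
has clean fidelity at most $1/(2s) + 2 s^{-2} \le 1/s$.
\end{proof}

\section{States that need garbage}\label{sec:examples}

\begin{example}\label{ex:garbage}
Take $G = \ZZ$ and $A = \{+1,-1\}$.
The state $\psi_{+1}^{(n)}$ is prepared exactly, with the garbage~$\psi_{-1}^{(n)}$,
by a circuit of size~$O(n)$ that has four oracle gates.
Every circuit of size at most $2^{n/25}$ has clean fidelity at most $2^{-n/25}$ for it.
This is the separation announced at the beginning.
Every state on $2n$ qubits is prepared cleanly in size~$2^{O(n)}$,
so only the constant in the exponent of the size bound can be improved.
\hfill$\square$
\end{example}

\begin{example}\label{ex:copies}
Take $G = \ZZ/m\ZZ$ with $m \ge 3$ and $A = \{+1,-1\}$, and let $\psi = \psi_{+1}$.
Then $\psi^{\otimes m}$ has clean circuits of linear size, while $\psi$ needs exponential size.
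If $m$ is odd, then for each fixed~$j$ the state $\psi^{\otimes j}$ is easy when $m$ divides~$j$
and is exponentially hard otherwise.
\hfill$\square$
\end{example}

\begin{corollary}\label{cor:group}
For every finitely generated abelian group~$G$ there are an oracle~$\calO$
and a homomorphism $G \to \Inv(\calO)$ whose kernel is contained in $\{ g : 2g = 0 \}$.
In particular, $G$ embeds in $\Inv(\calO)$ if it has no element of order two.
\end{corollary}

\begin{proof}
Given $g \in G$, choose a word~$w'$ of degree~$-g$.
For every word~$w$ of degree~$g$,
the class of~$\psi_w$ is the inverse of the class of~$\psi_{w'}$, by~\ref{thm:main}(i).
So it lies in $\Inv(\calO)$ and depends only on~$g$.
Concatenation of words shows that this defines a homomorphism,
and \ref{thm:main}(ii) bounds its kernel.
\end{proof}

\begin{remark}
The garbage in~\ref{ex:garbage} cannot even be made small.
Suppose that a circuit of polynomial size has fidelity at least~$\frac12$
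with $\psi_{+1}^{(n)} \otimes \phi \otimes \ket 0$ for some state~$\phi$ on $q \le n$ qubits.
Replacing $\phi$ by a suitable basis state lowers the fidelity by a factor of at most~$2^q$,
and a basis state is erased by $q$ gates.
So $q \ge n/25 - 1$ for large~$n$.
\hfill$\square$
\end{remark}

\begin{remark}
For an algorithm that does not depend on the oracle,
no limit on the gates or the workspace is needed.
Putting $f = 1$ in~\ref{prop:main} shows that
constant average clean fidelity for $\psi_{+1}^{(n)}$ takes $\Omega(2^{n/6}/\sqrt n)$ queries.
Thus noncoherent state generation can be exponentially cheaper than coherent state generation,
even when the latter is allowed an arbitrary phase for each input.
\hfill$\square$
\end{remark}

\section{Discussion}\label{sec:discussion}

We have shown that relative to a classical oracle
the right to discard qubits can reduce the complexity of a pure state
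from exponential to linear~(\ref{ex:garbage}).
No relativizing argument can therefore remove unentangled garbage at polynomial cost.
The obstruction is an additive charge,
and it can take values in any finitely generated abelian group
without elements of order two~(\ref{cor:group}).

We do not decide whether the group of~\ref{prop:group} vanishes when there is no oracle.
The amplitudes of the output of a given circuit can be computed in polynomial space,
and from them a state is built cleanly, one qubit at a time~\cite[\S3.3]{Aaronson}.
So the group vanishes if $\mathsf{PSPACE} \subseteq \mathsf{BQP}/\mathsf{poly}$,
and a proof that it is nonzero would separate these classes.

Our method says nothing about charges of order two,
since for them raising and lowering are the same and the last step of~\ref{prop:main} fails.
In particular, we have not shown that two copies of a state
can be much easier than one relative to a classical oracle.
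The construction with $G = \ZZ/2\ZZ$ is a natural candidate.

Finally, unitaries too can be implemented with or without garbage;
see~\cite{KT} for complexity classes of both kinds.
It would be interesting to find a classical oracle
that separates the two for unitaries in polynomial time.

\end{document}
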